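\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\cen{\centerline}
\newcommand{\sect}[1]{\par\bigskip\medskip\cen{\bf #1}\nopagebreak\bigskip}
\newcommand{\piece}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Creation of a local cosmic string from flat space-time by the C-field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local cosmic string with Vilenkin's energy momentum tensor is studied in the C-field theory of Hoyle and Narlikar. The static equations are solved completely, and a non-constant C-field is found to exclude a regular axis. Regular strings appear once time dependence is allowed. For every smooth static string with a conical exterior, and every sufficiently large creation threshold, we construct an exact solution in which cylindrical waves create that string. The solution is Minkowski space-time in a past cone and the given string in a future cone. It is globally hyperbolic and geodesically complete.
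\end{abstract}

\footnotetext{PACS Nos: 04.20.Jb; 04.50.-h; 11.27.+d\\
Key words and phrases: Local cosmic string, C-field, matter creation, cylindrical waves}

\sect{1. INTRODUCTION}

Cosmic strings are line defects which a phase transition in the early Universe may leave behind \cite{VS}. For a straight local string, Vilenkin \cite{V} proposed a source whose only stress is a tension along the axis, equal to the energy density. Gott, Hiscock and Linet \cite{GHL} solved Einstein's equations for this source and found a curved core inside a flat cone. In general relativity such a source is conserved, so it cannot also describe the birth of the string. Studies of string formation have joined the flat and conical metrics by hand \cite{P}, or have used perturbation theory \cite{CV}.

The C-field theory of Hoyle and Narlikar (HN) \cite{HN} does allow matter to appear. A massless scalar field of negative energy balances the energy of whatever is created. Rahaman, Mondal and Kalam \cite{RMK} introduced the local string into this theory. They gave static exterior solutions, and one family of static interiors under the assumption that $C$ is linear in the radial coordinate. That interior is singular on the axis, and its matching to the exterior and the case of a general $C$ were left open. Related static results have appeared since. Bronnikov and Lemos \cite{BL} proved no-go theorems for cylindrical wormholes with normal or phantom scalar fields. Ghosh and Debnath \cite{GD} showed that a charged black hole carries no radial C-field when no matter is created. We know of no regular local string with a non-constant C-field, and of no exact solution in which this field creates a string.

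In this paper both are obtained. We first show that the singularity of \cite{RMK} cannot be removed within the static class. We then take any smooth Gott--Hiscock--Linet string with mass per unit length $0<\mu<1/4G$, and build a solution which begins as Minkowski space-time and ends as exactly that string. The matter is created in a finite time, with non-negative density and at the HN threshold, and no geodesic is incomplete. The precise statement is the Theorem at the end of Section 5.

Three known ideas are used. A phantom field can cancel the stress of a metric potential, as in the static anti-gravitating solutions of \cite{G}. A cloud of strings allows any two-dimensional cross-section in a metric of Kantowski--Sachs type \cite{K}. A wave equation in two variables can be solved sideways, with the space variable playing the part of time, as is done in control theory \cite{Z}. The new steps are the creation layer of Section 4, its exact junction with a region free of matter, and the resulting global solution.

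\sect{2. BASIC EQUATIONS}

With signature $(-+++)$ and $C_a=\partial_aC$, the HN equations are
\begin{equation}\label{HN}
R_{ab}-\tfrac12g_{ab}R=8\pi G\left[T_{ab}-f\left(C_aC_b-\tfrac12g_{ab}C^cC_c\right)\right],\qquad f>0 .
\end{equation}
The string lies along the $z$ axis. In its rest frame $T^t_t=T^z_z=-\sigma$, and the other components vanish. Nothing depends on $z$, and we write
\begin{equation}\label{g}
ds^2=e^{-2U}\gamma_{ij}dx^idx^j+e^{2U}dz^2,\qquad
\phi=\sqrt{4\pi Gf}\,C,\qquad \rho=8\pi G\sigma e^{-2U},
\end{equation}
where $\gamma$ is a Lorentzian metric in three dimensions. Let $\Box$ be its wave operator and $u^i$ the velocity of the string matter, normalised with $\gamma$. The Ricci tensor of (\ref{g}) has the components $R_{ij}(\gamma)-2U_iU_j+\gamma_{ij}\Box U$ and $R_{zz}=-e^{4U}\Box U$. Hence (\ref{HN}) is equivalent to
\begin{equation}\label{red}
\Box U=0,\qquad R_{ij}(\gamma)=2U_iU_j-2\phi_i\phi_j+\rho\,(\gamma_{ij}+u_iu_j).
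\end{equation}
The Bianchi identity then gives
\begin{equation}\label{bianchi}
\nabla_i(\rho u^iu^j)=2\phi^j\,\Box\phi .
\end{equation}

In the HN theory particles move freely, and a particle of mass $M$ is created with momentum along $C_a$ at a point where $C_aC^a=-M^2$ \cite{HN}. Besides (\ref{HN}), we require the same of the time dependent strings.

\medskip
\noindent (A) The density satisfies $\sigma\ge0$, and $u$ is a geodesic field of $\gamma$. This is the Nambu--Goto equation, since the area of a world sheet per unit $z$ is the $\gamma$-length of its world line.

\medskip
\noindent (B) Outside the creation region $\Box\phi=0$. Inside it, $\phi^i$ is parallel to $u^i$, the creation rate $\nabla_i(\rho u^i)$ is positive, and
\begin{equation}\label{thr}
e^{2U}\gamma^{ij}\phi_i\phi_j=-m^2,\qquad m=\sqrt{4\pi Gf}\,M .
\end{equation}

The string to be created is the static solution \cite{GHL}
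\begin{equation}\label{string}
ds^2=-dt^2+h+dz^2,\qquad h=dr^2+w(r)^2d\theta^2,\qquad C=0 .
\end{equation}
Here $h$ is a smooth metric on the plane, so $w$ is odd and $w'(0)=1$. Its curvature $\kappa=-w''/w$ equals $8\pi G\sigma_0$, where $\sigma_0$ is the density. We assume that $\kappa\ge0$, that $\kappa\not\equiv0$, and that $\kappa=0$ for $r\ge r_0$. Then
\begin{equation}\label{alpha}
w'=\alpha=1-4G\mu\quad (r\ge r_0),\qquad \mu=2\pi\int_0^{r_0}\sigma_0w\,dr .
\end{equation}
The exterior is a cone when $4G\mu<1$, which we also assume. Thus $0<\alpha\le w'\le1$. The profile is otherwise arbitrary, and it is fixed from now on.

\sect{3. EXTERIOR SOLUTIONS}

Where there is no matter we use the Einstein--Rosen form \cite{ER}
\begin{equation}\label{ER}
\gamma=e^{2K}(-dT^2+dR^2)+R^2d\theta^2 .
\end{equation}
Equations (\ref{red}) and $\Box\phi=0$ hold when $U$ and $\phi$ both solve
\begin{equation}\label{wave}
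\psi_{TT}=\psi_{RR}+\psi_R/R
\end{equation}
and $K$ is found from
\begin{equation}\label{K}
K_R=R\,(U_T^2+U_R^2-\phi_T^2-\phi_R^2),\qquad K_T=2R\,(U_TU_R-\phi_T\phi_R).
\end{equation}
Equation (\ref{wave}) makes the pair (\ref{K}) integrable. The exterior of (\ref{string}) has this form, with
\begin{equation}\label{cone}
T=\alpha t,\qquad R=w(r),\qquad K=-\ln\alpha .
\end{equation}

The interior will supply $\psi$ and $\psi_R$ on a cylinder $R=R_*>0$, as smooth functions of $T$ with compact support. Equation (\ref{wave}) is linear and hyperbolic with $R$ as the evolution variable. It therefore has a unique smooth solution with these data on $R\ge R_*$. The value at $(T,R)$ depends only on the data in the interval $|T'-T|\le R-R_*$.

We need bounds on this solution. The function $\chi=\sqrt R\,\psi$ obeys $\chi_{RR}=\chi_{TT}-\chi/4R^2$, and so
\begin{equation}
{\cal E}(R)=\int\left(\chi_T^2+\chi_R^2+\frac{\chi^2}{4R^2}\right)dT
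\quad\mbox{satisfies}\quad
\frac{d{\cal E}}{dR}=-\int\frac{\chi^2}{2R^3}\,dT\le0 .
\end{equation}
Write $\|\cdot\|$ for the $L^2$ norm in $T$. Since $R\psi_R^2\le2\chi_R^2+\chi^2/2R^2$, we get
\begin{equation}\label{L2}
R\,(\|\psi_T\|^2+\|\psi_R\|^2)\le2{\cal E}(R_*),\qquad \|\psi\|^2\le4R\,{\cal E}(R_*).
\end{equation}
The same argument applies to the solution $\psi_T$. The inequality $\sup y^2\le2\|y\|\,\|y_T\|$, used for $y=\psi,\psi_T,\psi_R$, now shows that $\psi$ and $R(\psi_T^2+\psi_R^2)$ are bounded. So $K_T$ is bounded, by (\ref{K}). Also $\int|K_T|\,dT$ is bounded uniformly in $R$, by (\ref{L2}), and $K$ is constant in the early region where the waves vanish. We conclude that
\begin{equation}\label{bounds}
|U|+|U_T|+|K|+|K_T|\le\mbox{constant}\qquad (R\ge R_*).
\end{equation}

Finally, integrate the identity $\partial_T[R(\psi_T^2+\psi_R^2)]=\partial_R[2R\psi_T\psi_R]$ from early times and use (\ref{L2}). For every $T$ this gives
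\begin{equation}\label{energy}
\int_{R_*}^\infty R\,(\psi_T^2+\psi_R^2)\,dR\le4{\cal E}(R_*).
\end{equation}
Each of the two waves thus has finite energy per unit length.

\sect{4. INTERIOR SOLUTIONS}

We treat static interiors first. The time dependent interior is then built backwards in time, in three pieces.

\piece{(a) Static interiors.}
Take $\gamma=e^{2K}(-dt^2+dr^2)+W^2d\theta^2$, with matter at rest and all functions depending on $r$ alone. This is the metric of \cite{RMK}. Without using (A) or (B), equations (\ref{red}) become
\begin{equation}\label{static}
(WU')'=(WK')'=0,\qquad \frac{K'W'}{W}=U'^2-\phi'^2,\qquad \rho=-e^{-2K}\frac{W''}{W}.
\end{equation}
Put $dx=dr/W$ and $W=e^\beta$. The general solution is
\begin{equation}
K=Ax+K_0,\quad U=Bx+U_0,\quad A\beta_x=B^2-\phi_x^2,\quad \rho=-\beta_{xx}e^{-2K-2\beta},
\end{equation}
with constants $A,B,K_0,U_0$. If $A\ne0$, the function $\phi$ is arbitrary and $\beta$ follows by a quadrature. If $A=0$, then $\phi_x=\pm B$ and $\beta$ is arbitrary.

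On a regular axis $W\to0$ while $K'$ and $U'$ stay bounded. Since $A=WK'$ and $B=WU'$, both constants vanish, and hence $\phi_x=0$.\footnote{The component equations printed in \cite{RMK} follow from (\ref{static}) on replacing $(\sigma,f)$ by $(-\sigma,-2f)$. The argument about the axis does not depend on these signs or factors.}

Doing without an axis does not help. A radial light ray has an affine parameter proportional to $\int e^ydx$, where $y=\beta+2(A-B)x$. If $\sigma\ge0$ and $\sigma\not\equiv0$, then $y$ is concave and not constant. It lies below a tangent line of non-zero slope, so the integral converges at one end at least of the range of $x$. We have shown the following.

\medskip
\noindent{\bf Proposition.} {\it A static solution of this form with non-constant $C$ has no regular axis. If $\sigma\ge0$ and $\sigma\not\equiv0$, it is null geodesically incomplete.}

\piece{(b) After creation.}
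When $\phi=-U$ the two gradient terms in (\ref{red}) cancel. Therefore
\begin{equation}\label{after}
\gamma=-dt^2+h,\qquad \phi=-U=\psi(t,r),\qquad \rho=\kappa,\qquad u=\partial_t
\end{equation}
is an exact solution without creation, provided that
\begin{equation}\label{waveh}
\psi_{tt}=\psi_{rr}+(w'/w)\,\psi_r .
\end{equation}

We claim that every smooth function $q(t)$ of compact support is the axis value $\psi(t,0)$ of a smooth solution of (\ref{waveh}). Let $\varphi_k$ be the regular solution of
\[
\varphi_k''+(w'/w)\varphi_k'+k^2\varphi_k=0,\qquad \varphi_k(0)=1 .
\]
Because $w'>0$, the quantity $k^2\varphi_k^2+\varphi_k'^2$ does not increase, and so $|\varphi_k|\le1$. As $\varphi_k$ is an eigenfunction of the Laplacian of $h$, interior elliptic estimates bound each of its derivatives, on compact sets, by a polynomial in $k$. If $q=\int\hat q(k)e^{ikt}dk$, then $\hat q$ decreases rapidly, and the required solution is
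\begin{equation}\label{axis}
\psi(t,r)=\int\hat q(k)\,e^{ikt}\varphi_k(r)\,dk .
\end{equation}

Moreover, for any smooth solution of (\ref{waveh}),
\begin{equation}\label{dep}
\psi(t,r)\ \mbox{depends only on the axis values in}\ [t-r,\,t+r].
\end{equation}
To see this, let $\psi$ vanish on the axis for $|t-t_1|\le r_1$, and let $e(r)$ be the integral of $\psi_t^2+\psi_r^2$ over $|t-t_1|\le r_1-r$. Then $e(0)=0$, and (\ref{waveh}) gives
\[
e'(r)=-(\psi_t-\psi_r)^2\big|_{\rm upper\ end}-(\psi_t+\psi_r)^2\big|_{\rm lower\ end}-\frac{2w'}{w}\int\psi_r^2\,dt\le0 .
\]
So $\psi$ vanishes in the whole triangle. Both (\ref{axis}) and (\ref{dep}) also hold for the flat equation (\ref{wave}), which is the case $w=r$.

Now choose $q$ of compact support with $q(t)=mt$ for $|t|\le3r_0$. Since $mt$ itself solves (\ref{waveh}), property (\ref{dep}) shows that, for some $t_*>0$,
\begin{equation}\label{psi}
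\psi=mt\quad\mbox{for }|t|+r\le3r_0,\qquad \psi=0\quad\mbox{for }t-r\ge t_* .
\end{equation}
We use (\ref{after}) for $t\ge0$.

\piece{(c) During creation.}
For $t\le0$ take
\begin{equation}\label{layer}
\gamma=-dt^2+a(t)^2h,\qquad U=U(t),\qquad \phi=\phi(t),\qquad u=\partial_t ,
\end{equation}
and put $J=a\dot a$. The Ricci tensor of $\gamma$ has $R_{tt}=-2\ddot a/a$ and spatial part $(\kappa+\dot J)h$. So (\ref{red}) reduces to
\begin{equation}\label{layereq}
\frac{d}{dt}(a^2\dot U)=0,\qquad \ddot a=a\,(\dot\phi^2-\dot U^2),\qquad \rho a^2=\kappa(r)+\dot J(t).
\end{equation}
The first two of these, and the threshold condition (\ref{thr}), are met by the solution of
\begin{equation}\label{ode}
\dot U=-\frac{m}{a^2},\qquad \dot\phi=me^{-U},\qquad \ddot a=m^2\left(ae^{-2U}-a^{-3}\right),
\end{equation}
with $a=1$ and $\dot a=U=\phi=0$ at $t=0$. These values make $\gamma$, $U$, $\phi$ and their first derivatives agree with (\ref{after}) on $t=0$, $r<3r_0$. Since $\ddot a(0)=0$, the density agrees as well. From (\ref{ode}) one finds the creation rate
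\begin{equation}\label{rate}
\nabla_i(\rho u^i)=\frac{\ddot J}{a^2},\qquad \ddot J=2m^2e^{-2U}(m+2J).
\end{equation}

The solution of (\ref{ode}) depends on $m$ and $t$ only through $s=mt$, and it is analytic near $s=0$. In particular
\begin{equation}
a=1+\tfrac13s^3+O(s^4),\qquad \dot J=m^2n(s),\qquad n(s)=2s+O(s^2).
\end{equation}
The function $n$ is invertible near $0$. For large $m$, the density therefore vanishes on the smooth surface
\begin{equation}\label{tau}
\Gamma:\qquad t=\tau(r)=\frac1m\,n^{-1}\!\left(-\frac{\kappa(r)}{m^2}\right),\qquad\mbox{on which}\quad \dot J=-\kappa .
\end{equation}
Here $\tau\le0$, with equality exactly where $\kappa=0$. The creation region is the layer $\tau(r)<t<0$, which lies inside $r<r_0$. On its closure, uniformly as $m\to\infty$,
\begin{equation}\label{small}
\tau,\ \tau',\ \dot a,\ J=O(m^{-3}),\qquad a=1+O(m^{-6}).
\end{equation}
We take $m$ so large that, there,
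\begin{equation}\label{cond}
\ddot J>0,\qquad |\tau'|<a,\qquad |\dot a|\,w<\alpha .
\end{equation}
Then $\Gamma$ is spacelike. Along each world line $\rho a^2$ rises from $0$ on $\Gamma$ to $\kappa$ at $t=0$, and (A) and (B) hold.

\piece{(d) Before creation.}
There is no matter below $\Gamma$, so we seek a continuation of the form (\ref{ER}). Near $\Gamma$ define
\begin{equation}\label{chart}
T=t\,w'(r)+I(r),\qquad R=a(t)\,w(r),\qquad
I(r)=\int_r^{\infty}\left[\tau\dot J(\tau)-J(\tau)\right]w\,dr' ,
\end{equation}
where $\tau=\tau(r')$ in the integral. The function $I$ vanishes for $r\ge r_0$, and $I,I'=O(m^{-3})$. As $T$ is even and $R$ is odd in $r$, the map is smooth on the axis.

By (\ref{tau}), $w''=\dot J(\tau)w$. Hence
\[
\partial_rT=w\left[J(\tau)+(t-\tau)\dot J(\tau)\right]=wJ(t)+O\big((t-\tau)^2\big).
\]
With $p=w'$ and $v=\dot aw$ we obtain
\begin{equation}\label{boost}
dT=p\,dt+v\,a\,dr+O\big((t-\tau)^2\big),\qquad dR=v\,dt+p\,a\,dr .
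\end{equation}
On $\Gamma$ the determinant $D=p^2-v^2$ is positive, by (\ref{cond}). So $(T,R)$ are coordinates near $\Gamma$, and the metric (\ref{layer}) reads
\begin{equation}\label{contact}
\gamma=e^{2\bar K}(-dT^2+dR^2)+R^2d\theta^2+O\big((t-\tau)^2\big),\qquad \bar K=-\tfrac12\ln D .
\end{equation}

We check that $\bar K$ satisfies (\ref{K}) at the points of $\Gamma$. There $\kappa=-a\ddot a-\dot a^2$, and (\ref{boost}) has the inverse
\[
dt=(p\,dT-v\,dR)/D,\qquad a\,dr=(p\,dR-v\,dT)/D .
\]
Since $dp=-\kappa w\,dr$ and $dv=\ddot aw\,dt+\dot ap\,dr$, we find
\begin{equation}\label{dK}
d\bar K=-\frac{\ddot aw}{D}\,(p\,a\,dr-v\,dt)=-\frac{\ddot aw}{D^2}\left[(p^2+v^2)\,dR-2pv\,dT\right].
\end{equation}
On the other hand $U$ and $\phi$ depend on $t$ alone, so the right hand sides of (\ref{K}) are
\[
R\,(\dot U^2-\dot\phi^2)\,\frac{p^2+v^2}{D^2}\qquad\mbox{and}\qquad -R\,(\dot U^2-\dot\phi^2)\,\frac{2pv}{D^2}.
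\]
By (\ref{layereq}), $R(\dot U^2-\dot\phi^2)=-\ddot aw$. These expressions therefore agree with (\ref{dK}).

Along $\Gamma$ we have $dR/dr=v\tau'+pa>0$. Thus $\Gamma$ is a smooth spacelike graph in the flat space with coordinates $(T,R,\theta)$, and it coincides with $T=0$ for $R\ge w(r_0)$. It is a Cauchy surface of that space. Solve (\ref{wave}) for $U$ and for $\phi$, taking the values and first derivatives on $\Gamma$ from (\ref{ode}).

Next, multiply the axis values of these two solutions by a smooth cut-off of compact support, and replace the solutions by the corresponding ones of the form (\ref{axis}). Let the cut-off equal $1$ on a long enough interval. Then (\ref{dep}) shows that nothing changes near the part $r\le3r_0$ of $\Gamma$, while now
\begin{equation}\label{past}
U=\phi=0\qquad\mbox{for }T+R\le-T_*
\end{equation}
with some $T_*>0$.

Define $K$ by (\ref{K}), with $K=0$ on the axis. It is smooth and even in $R$, so the axis is regular. On the part $r\le3r_0$ of $\Gamma$ the functions $K$ and $\bar K$ have the same gradient, and both vanish on the axis. Hence they agree there to first order. By (\ref{contact}), the fields $\gamma$, $U$ and $\phi$ all join those of the layer with continuous first derivatives.

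\sect{5. MATCHING AND COMPLETENESS}

\piece{(a) The whole space-time.}
Let $R_*=w(2r_0)$. Inside the tube $R\le R_*$ we use the solution 4(d) below $\Gamma$, the solution 4(c) in the layer, and the solution 4(b) for $t\ge0$. For $r>r_0$ the last of these takes the form (\ref{ER}) by means of (\ref{cone}).

On the segment $t=0$, $r_0<r<3r_0$ the layer is absent and the past meets the future directly. The Cauchy data of 4(d) there are $U=\phi=0$ and $\phi_T=-U_T=m/\alpha$. Near this segment both solutions are therefore
\[
\phi=-U=mT/\alpha,\qquad K=-\ln\alpha .
\]
It follows that $U$, $\phi$ and their $R$-derivatives are smooth on the whole cylinder $R=R_*$. They have compact support in $T$, by (\ref{psi}) and (\ref{past}). We take for $R\ge R_*$ the solution of Section 3 with these data, and continue $K$ by (\ref{K}). The junction is smooth, since the data and the equations fix all $R$-derivatives on the cylinder.

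This gives a space-time on $\mathbb R^4$. By the domain of dependence found in Section 3, $U$ and $\phi$ vanish in the whole of the two cones
\begin{equation}\label{cones}
{\cal C}_-=\{T+R\le-T_*\},\qquad {\cal C}_+=\{t-r\ge t_*\},
\end{equation}
where $t$ and $r$ are extended outside the tube by (\ref{cone}). Then (\ref{K}) gives $K=0$ in ${\cal C}_-$, and $K=-\ln\alpha$ in the part of ${\cal C}_+$ outside the core. The first cone is a region of Minkowski space-time, and the second is a region of (\ref{string}).

\piece{(b) Regularity.}
The fields can fail to be smooth only on the parts $r\le r_0$ of $t=0$ and of $\Gamma$. Extend $a$ by $a=1$ for $t\ge0$. It then has Lipschitz second derivatives, and so does the change of coordinates (\ref{chart}). We use $(T,R)$ near $\Gamma$ and $(t,r)$ above it. In these charts the metric and $C$ are of class $C^{1,1}$, which means that their first derivatives are locally Lipschitz. So there are no surface layers, and geodesics are uniquely determined by their initial data.

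The density is continuous, and hence so is $R_{ij}(\gamma)$, by (\ref{red}). In three dimensions this determines the whole curvature of $\gamma$. A jump of $\nabla_i\nabla_jU$ across either surface would be a multiple of the square of its timelike normal, and $\Box U=0$ excludes this. The Riemann tensor of (\ref{g}) is built from these quantities and from $U$ and $U_i$, so it is continuous.

\piece{(c) A time function.}
Fix $\delta>0$ with $2\delta\max|w''|\le\alpha/8$. Choose smooth functions $b_1,b_2$ of compact support such that $b_1=t$ and $b_2=1$ for $|t|\le\delta$, while $|b_1|\le2\delta$ and $\dot b_1\ge-\alpha/2$ everywhere. Put $F=T$ below $\Gamma$ and outside the tube. In the rest of the tube put
\begin{equation}
F=\alpha t+b_1(t)\,(w'-\alpha)+b_2(t)\,I(r).
\end{equation}
For large $m$ we have $|\tau|<\delta$. This expression then equals $T$ near $\Gamma$, and it also equals $T$ for $r\ge r_0$. Since $0\le w'-\alpha\le1$ and $I,I'=O(m^{-3})$, for large $m$ it satisfies $F_t>\alpha/3$ and $|F_r|/a<\alpha/4$. So $F$ has a timelike gradient everywhere. This is the last condition on $m$. Like the earlier ones, it involves only the profile $w$.

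With $g$ denoting the four-dimensional metric, define
\[
\Omega=-1/g(\nabla F,\nabla F),\qquad \xi=-\Omega\,\nabla F,\qquad \bar g=g+2\Omega\,dF^2 .
\]
Let ${\cal K}$ be a part of the tube in which $F$ ranges over a long closed interval. It is compact apart from translations in $z$. Its complement consists of the exterior, where $\xi=\partial_T$ and $\Omega=e^{2(K-U)}$, and of the two ends of the tube, where $\xi$ is a Killing field and $\Omega$ is constant. By (\ref{bounds}), $\Omega$ lies between two positive constants and $\bar g$ is a complete Riemannian metric.

The $\bar g$-length of a causal curve is at most a constant times the change of $F$ along it. An inextendible causal curve has infinite $\bar g$-length in both directions, so $F$ takes every value on it exactly once. The level sets of $F$ are therefore Cauchy surfaces.

\piece{(d) Geodesics.}
Consider a geodesic of any causal character, with affine parameter $\lambda$ and tangent $V$. The quantities $\epsilon=g(V,V)$, $P=g(V,\partial_z)$ and $L=g(V,\partial_\theta)$ are constant. The energy $E=-g(\xi,V)=\Omega\,dF/d\lambda$ satisfies
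\begin{equation}\label{E}
\frac{dE}{d\lambda}=-\tfrac12({\cal L}_\xi g)(V,V),\qquad \bar g(V,V)=\epsilon+\frac{2E^2}{\Omega}.
\end{equation}
In the two ends of the tube $E$ is constant. In the exterior
\[
\frac{dE}{d\lambda}=(U_T-K_T)\left(\epsilon-P^2e^{-2U}-\frac{L^2e^{2U}}{R^2}\right)-U_T\left(P^2e^{-2U}-\frac{L^2e^{2U}}{R^2}\right),
\]
which is bounded, by (\ref{bounds}). In ${\cal K}$, compactness and (\ref{E}) give $|dE/d\lambda|\le c\,(1+E^2)$. Here and below $c$ denotes constants which may depend on the geodesic.

On any interval where $|E|>1$ we therefore have
\begin{equation}
\left|\frac{d\ln|E|}{d\lambda}\right|\le c+c\,{\bf 1}_{\cal K}\left|\frac{dF}{d\lambda}\right| ,
\end{equation}
where ${\bf 1}_{\cal K}$ is the indicator function of ${\cal K}$. On such an interval $F$ is monotone. The integral of the last term is then at most $c$ times the length of the range of $F$ on ${\cal K}$. A maximal interval of this kind begins either at the initial point or where $|E|=1$, so $|E(\lambda)|\le c\,e^{c|\lambda|}$ along the whole geodesic.

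By (\ref{E}), the $\bar g$-speed is bounded on bounded ranges of $\lambda$. Since $\bar g$ is complete, $V$ stays in a compact subset of the tangent bundle on such ranges. The geodesic therefore extends to all $\lambda$. This completes the proof of the main result.

\medskip
\noindent{\bf Theorem.} {\it Let (\ref{string}) be any static string with a smooth density $\sigma_0\ge0$ of compact support and $0<4G\mu<1$. There is a number $m_0$, depending only on its profile, such that for every threshold $m\ge m_0$ the equations (\ref{HN}) have a cylindrically symmetric solution on $\mathbb R^4$ with the following properties.

\smallskip
\noindent (i) It is Minkowski space-time with $C=0$ in a past cone ${\cal C}_-$, and it is the given string with $C=0$ in a future cone ${\cal C}_+$.

\smallskip
\noindent (ii) The matter obeys (A) and (B). It is created in a region bounded in $t$ and $r$, and none exists earlier.

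\smallskip
\noindent (iii) The axis is regular. The metric and $C$ are of class $C^{1,1}$, and are smooth away from two spacelike hypersurfaces. The density and the curvature are continuous.

\smallskip
\noindent (iv) The space-time is globally hyperbolic, and all timelike, null and spacelike geodesics are complete. The gravitational and C-field waves each have finite energy per unit length, in the sense of (\ref{energy}).}

\sect{6. DISCUSSIONS}

A static C-field makes the axis of a local string singular, whatever its radial profile. A time dependent C-field is compatible with a regular string, and it can also produce one. An observer at any fixed radius finds exactly flat space-time at early times and exactly the static string at late times. In between, a gravitational wave and a C-field wave come in, the string is created, and the remaining waves leave.

The solution is determined by the ordinary differential equations (\ref{ode}), linear wave equations and quadratures. For a large threshold the density in the layer is close to $\rho=\kappa+2m^3t$, and creation lasts for a time close to $\max\kappa/2m^3$. The equations are invariant under a change of scale. Replacing $w(r)$ by $\ell\,w(r/\ell)$ leaves $\mu$ unchanged and allows $m_0$ to be replaced by $m_0/\ell$. So for any given threshold, a string of any shape and any mass below $1/4G$ can be created if it is thick enough.

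The energy balance can be read from (\ref{K}). On each cylinder $R\ge R_*$ the function $K$ changes from $0$ to $-\ln\alpha$, and so
\begin{equation}
2R\int_{-\infty}^{\infty}(U_TU_R-\phi_T\phi_R)\,dT=-\ln(1-4G\mu).
\end{equation}
Since $K/4G$ is Thorne's energy per unit length \cite{T}, the deficit angle is fixed by the net flux of the two waves.

Regular strings without creation come out of the same analysis. For any smooth $q$ of compact support, let $\psi$ be given by (\ref{axis}) and use (\ref{after}) at all times. This gives
\begin{equation}
ds^2=e^{2\psi}(-dt^2+dr^2+w^2d\theta^2)+e^{-2\psi}dz^2,\qquad
C=\frac{\psi}{\sqrt{4\pi Gf}},\qquad \sigma=\sigma_0e^{-2\psi}.
\end{equation}
These solutions are smooth everywhere, and they contain two free functions, $\sigma_0$ and $q$. The proof in Section 5(d) applies with $F=\alpha t$, so they too are geodesically complete.

The Theorem is an existence statement. The HN equations do not say where creation must begin or end, an indeterminacy stressed in \cite{G}, and the incoming waves here are chosen to suit the final string. Condition (\ref{thr}) is carried over from the HN rule for particles and is not derived from an action for strings. We have not examined stability, strings with $4G\mu\ge1$, or cores with a sharp edge. The pieces 4(b) and 4(c) solve the field equations for a cross-section $h$ without rotational symmetry as well. To create several parallel strings at once, however, one would need a replacement for the Einstein--Rosen regions, and this remains open.

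\end{document}
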